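\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{paralist}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{theo}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lem]{Definition}
\numberwithin{equation}{section}

\providecommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\La}{\varLambda}
\newcommand{\Th}{\varTheta}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cond}{\rightsquigarrow}

\begin{document}

\title[The Daugavet property and singular measures]{The Daugavet property,
singular measures, and translation-invariant subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
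Let $G$ be an infinite compact group, abelian or not, and let $Y\subset X$ be
closed translation-invariant subspaces of $C(G)$. We show that $Y$ is rich in
$X$ if and only if $2|\mu(\{e\})|+\norm{\mu_s|_X}\le\norm{\mu_s}$ for every
measure $\mu$ that annihilates $Y$, where $\mu_s$ is the singular part of $\mu$.
For abelian $G$ and $X=C(G)$ this is L\"ucking's theorem on semi-Riesz sets. For
$X=Y$ it characterizes the Daugavet property.

We solve the same problem in $L^1(G)$ and determine which quotients of $C(G)$
and $L^1(G)$ by invariant subspaces have the Daugavet property. It turns out
that this property always passes from $L^1_\La(G)$ to $C_\La(G)$. Finally, we
construct a set $\La\subset\Z$ with gaps tending to infinity such that
$L^1_\La(\T)$ is rich in $L^1(\T)$.
\end{abstract}

\subjclass[2020]{Primary 46B04; secondary 43A46, 43A77}
\keywords{Daugavet property; rich subspace; semi-Riesz set; singular measure;
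translation-invariant subspace}
\maketitle

\section{Introduction}

The identity
\[
  \norm{\mathrm{Id}+T}=1+\norm{T}
\]
goes back to I.\,K.~Daugavet \cite{Dau}, who established it for compact
operators on $C[0,1]$. Its counterpart for $L^1[0,1]$ is due to
G.\,Ya.~Lozanovski{\u\i} \cite{Loz}. Following V.\,M.~Kadets, R.\,V.~Shvidkoy,
G.\,G.~Sirotkin, and D.~Werner \cite{KSSW}, one says that a Banach space has the
\emph{Daugavet property} if the identity holds for all its operators of rank
one. Subspaces and quotients may lose this property. The \emph{rich} subspaces,
introduced by V.\,M.~Kadets and M.\,M.~Popov \cite{KP} for classical spaces and
by V.\,M.~Kadets, R.\,V.~Shvidkoy, and D.~Werner \cite{KSW} in general, are
those which share it with every larger closed subspace.

Suppose for the moment that $G$ is an infinite compact abelian group with dual
group $\varGamma$. For $\La\subset\varGamma$ put
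$\La^\circ=\varGamma\setminus\La^{-1}$, and let $C_\La(G)$, $L^1_\La(G)$, and
$M_\La(G)$ be the spaces of functions and measures with spectrum in $\La$.
D.~Werner \cite{Wer} proved that $C_\La(G)$ has the Daugavet property if
$\La^\circ$ is a \emph{semi-Riesz set}, that is, if no measure in
$M_{\La^\circ}(G)$ has an atom. S.~L\"ucking \cite{Lue} asked which of the spaces
\begin{equation}\label{four}
  C_\La(G),\qquad L^1(G)/L^1_{\La^\circ}(G),\qquad
  L^1_\La(G),\qquad C(G)/C_{\La^\circ}(G)
\end{equation}
have the Daugavet property. His main theorem says that Werner's condition is
equivalent to the richness of $C_\La(G)$ in $C(G)$. He also showed that richness
of $C_\La(G)$ suffices for the second space in \eqref{four}, and that richness
of $L^1_\La(G)$ suffices for the fourth and implies richness of $C_\La(G)$. On
the $L^1$ side, V.\,M.~Kadets, N.\,J.~Kalton, and D.~Werner \cite{KKW} had
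derived from richness an interpolation property involving almost singular
measures. None of these conditions is necessary for the Daugavet property, as
$\La=2\Z$ shows, and we know of no earlier characterization for any of the four
classes.

We will answer L\"ucking's question for all four, on every infinite compact
group. The key is to study richness inside an arbitrary invariant subspace. For
$\La\subset\Th$ we will prove that $C_\La(G)$ is rich in $C_\Th(G)$ if and only
if
\begin{equation}\label{main}
  2|\mu(\{e\})|+\norm{\mu_s|_{C_\Th(G)}}\le\norm{\mu_s}
  \qquad(\mu\in M_{\La^\circ}(G))
\end{equation}
(Theorem~\ref{TheoremC}). The case $\Th=\varGamma$ is L\"ucking's theorem, and
the case $\Th=\La$ describes the Daugavet property. Theorem~\ref{TheoremL} is
the corresponding result in $L^1(G)$. It shows in particular that $L^1_\La(G)$
has the Daugavet property exactly when the singular measures are weak* dense in
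the unit ball of $M_\La(G)$. For metrizable $G$, richness in $L^1(G)$ is
witnessed by a single singular measure (Theorem~\ref{TheoremSingle}).

As regards the Daugavet property, we will see that the first two spaces in
\eqref{four} have it or fail it together, that the same is true of the last two,
and that it passes from the last two to the first two
(Theorems~\ref{TheoremLC}, \ref{TheoremQ1}, and~\ref{TheoremQ2}). In the final
section we will apply the criteria to sets of characters, classify the
rotation-invariant spaces of continuous functions on real spheres, and construct
a very lacunary rich subspace of $L^1(\T)$. The last example strengthens, for
the circle, P.~Ohrysko's recent construction \cite{Ohr} of a set $\La$ that
carries a singular measure although all the sets $\La\cap(j-\La)$ are finite.

\section{Preliminaries}

From now on $G$ is an infinite compact Hausdorff group, written
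multiplicatively, with identity $e$ and normalized Haar measure $m$. Scalars are
complex. Integrable functions are identified with measures, and
$\mu=\mu_a+\mu_s$ is the Lebesgue decomposition of $\mu\in M(G)$ with respect to
$m$. For $X\subset C(G)$ we write $\norm{\mu|_X}$ for the norm of
$f\mapsto\int f\,d\mu$ on $X$. Translates and convolutions are
\[
  f_a(x)=f(ax),\qquad (\lambda*f)(x)=\int f(a^{-1}x)\,d\lambda(a),
\]
and \emph{invariant} means stable under all maps $f\mapsto f_a$.

Let $T(G)$ be the space of trigonometric polynomials, that is, the span of the
coefficients of the irreducible representations. The letters $\La$ and $\Th$
denote invariant linear subspaces of $T(G)$, and we put
\[
  \La^\circ=\Bigl\{q\in T(G):\int pq\,dm=0\text{ for all }p\in\La\Bigr\}.
\]
We let $C_\La$ and $L^1_\La$ be the norm closures of $\La$ in $C(G)$ and
$L^1(G)$, and $L^\infty_\La$ and $M_\La$ its weak* closures in $L^\infty(G)$ and
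$M(G)$. If $G$ is abelian, we identify $\La$ with the set of characters it
contains and recover the notation of the introduction.

The following facts are standard consequences of the Peter--Weyl theorem and of
the existence of an approximate unit of non-negative trigonometric polynomials
\cite[\S\S27, 28, 38]{HR}. Every closed invariant subspace of $C(G)$ or $L^1(G)$
is of the form $C_\La$ or $L^1_\La$, and $\La^{\circ\circ}=\La$. Each of the
four spaces just defined consists of all elements of the ambient space that
annihilate $\La^\circ$, and is stable under convolution with measures from the
left. Hence
\[
  C_\La^\perp=M_{\La^\circ},\qquad (C(G)/C_{\La^\circ})^*=M_\La,\qquad
  (L^1(G)/L^1_{\La^\circ})^*=L^\infty_\La .
\]
The unit balls of $C_\La$ and $L^1_\La$ are weak* dense in those of
$L^\infty_\La$ and $M_\La$, respectively. Recall also that a bounded weak*
convergent net of measures converges uniformly on compact subsets of $C(G)$. In
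particular, its convolutions with a fixed $g\in L^1(G)$ converge in norm.

\begin{definition}
A closed subspace $Y$ of a Banach space $X\ne\{0\}$ is \emph{rich in $X$} if for
all $x,y\in S_X$, $x^*\in X^*$, and $\eps>0$ there is $z\in S_X$ with
\[
  d(z-y,Y)+|x^*(z-y)|\le\eps\quad\text{and}\quad\norm{x+z}\ge2-\eps .
\]
\end{definition}

Usually $X$ is assumed to have the Daugavet property, but this is automatic by
part (a) of the next proposition. We collect there the known results that we
need. As in \cite{KKW,Lue}, we use their complex versions.

\begin{prop}\label{Known}
Let $X$ be a non-zero Banach space.
\begin{enumerate}[\upshape(a)]
\item \textup{\cite[Lemma~2.2]{KSSW}} $X$ has the Daugavet property if and only
if for all $x\in S_X$, $x^*\in S_{X^*}$, and $\eps>0$ some $y\in S_X$ satisfies
$\Re x^*(y)\ge1-\eps$ and $\norm{x+y}\ge2-\eps$. It is equivalent to ask instead
for $y^*\in S_{X^*}$ with $\Re y^*(x)\ge1-\eps$ and $\norm{x^*+y^*}\ge2-\eps$.
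\item \textup{\cite{Shv}, \cite[Corollary~3.4]{KShW}} If $X$ has the Daugavet
property, $x^*\in S_{X^*}$, and $\eps>0$, then every weak* open set that meets
$B_{X^*}$ contains some $y^*\in B_{X^*}$ with $\norm{x^*+y^*}>2-\eps$.
\item \textup{\cite[Theorem~5.12]{KSW}, \cite[Theorem~2.14]{KSSW}} $Y$ is rich
in $X$ if and only if all closed subspaces between $Y$ and $X$ have the Daugavet
property. The Daugavet property passes to closed subspaces of finite
codimension.
\item \textup{\cite[Theorem~6.1]{KSW}, \cite[Theorem~2.1]{KKW}} If $Y$ is rich
in $L^1(G)$, $A$ is a Borel set, and $\delta,\eps>0$, then there is a real
function $g\ge-1$ that vanishes off $A$ and satisfies $\int g\,dm=0$,
$m(\{g=-1\})\ge m(A)-\eps$, and $d(g,Y)\le\delta$.
\end{enumerate}
\end{prop}

By (c), $X$ has the Daugavet property if and only if it is rich in itself. Also
by (c), closed finite-codimensional subspaces of a rich subspace are rich.

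\section{Rich subspaces of spaces of continuous functions}

The definition of richness yields a function that is large somewhere. We first
show that one can prescribe where this happens.

\begin{lem}\label{Locate}
Let $\Th\ne\{0\}$, let $U$ be a neighborhood of $e$, and let $t\in\T$ and
$\eps>0$. There are $g\in S_{C_\Th}$ and $\eta>0$ such that every
$z\in B_{C_\Th}$ with $\norm{g+z}_\infty\ge2-\eta$ satisfies $|z(x)-t|<\eps$ for
some $x\in U$.
\begin{proof}
We may take $t=1$. Put $X=C_\Th$. The compact group $\T\times G$ acts on $X^*$
by linear isometries via $((s,a)\xi)(f)=s\xi(f_a)$. The orbit of $\delta_e$ is
the weak* compact set $K=\{s\delta_x|_X:s\in\T,\ x\in G\}$. It contains all
extreme points of $B_{X^*}$, so by transitivity $\delta_e$ is extreme.

The orbit map $(s,x)\mapsto s\delta_x|_X$ is open onto $K$. Hence there is a
weak* neighborhood $W$ of $\delta_e$ such that each $\xi\in W\cap K$ can be
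written as $s\delta_x|_X$ with $|s-1|<\eps/2$ and $x\in U$. By Choquet's lemma,
the weak* slices containing an extreme point form a base of its neighborhoods in
$B_{X^*}$. So we find $g\in S_X$ and $0<\eta<\eps^2/8$ with
$\{\xi\in B_{X^*}:\Re\xi(g)\ge1-\eta\}\subset W$.

If $z\in B_X$ and $\norm{g+z}_\infty\ge2-\eta$, some $\xi\in K$ satisfies
$\Re\xi(g)\ge1-\eta$ and $\Re\xi(z)\ge1-\eta$. Writing $\xi=s\delta_x|_X$ as
above, we get $|sz(x)-1|\le\sqrt{2\eta}<\eps/2$ and thus $|z(x)-1|<\eps$.
\end{proof}
\end{lem}

\begin{theo}\label{TheoremC}
For $\La\subset\Th\ne\{0\}$ the following assertions are equivalent:
\begin{enumerate}[\upshape(i)]
\item $C_\La$ is rich in $C_\Th$.
\item Every $\mu\in M_{\La^\circ}$ satisfies
$2|\mu(\{e\})|+\norm{\mu_s|_{C_\Th}}\le\norm{\mu_s}$.
\item For all $f\in B_{C_\Th}$, $t\in\T$, and $\eps>0$ there is $h\in C_\La$
with
\begin{equation}\label{correction}
  \norm h_1<\eps,\qquad\norm{f+h}_\infty<1+\eps,\qquad|f(e)+h(e)-t|<\eps .
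\end{equation}
\end{enumerate}
By invariance, $e$ may be replaced in \textup{(ii)} and \textup{(iii)} by any
other point of $G$.
\begin{proof}
We decompose measures as
\begin{equation}\label{decomp}
  \mu=k\,dm+a\delta_e+\rho,
\end{equation}
where $k\in L^1(G)$ and $\rho$ is singular with $\rho(\{e\})=0$. The inequality
in (ii) then reads $|a|+\norm{\mu_s|_{C_\Th}}\le\norm\rho$.

(i) $\Rightarrow$ (ii). Fix $\mu\in M_{\La^\circ}$, $f\in S_{C_\Th}$, $t\in\T$,
and $\eps>0$. Let $U$ be a neighborhood of $e$ with $\norm{f_x-f}_\infty<\eps$
and $\norm{k_{x^{-1}}-k}_1<\eps$ for $x\in U$. Richness and Lemma~\ref{Locate}
give $z\in S_{C_\Th}$ and $x\in U$ with
\[
  d(z-f,C_\La)\le\eps,\qquad\Bigl|\int(z-f)k\,dm\Bigr|\le\eps,\qquad
  |z(x)-t|<\eps .
\]
As $C_\La$ is invariant, $|\int(z_x-f_x)\,d\mu|\le\eps\norm\mu$. Moreover,
\[
  \Bigl|\int(z_x-f_x)k\,dm\Bigr|=\Bigl|\int(z-f)k_{x^{-1}}\,dm\Bigr|\le3\eps .
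\]
Therefore $|\int(z_x-f)\,d\mu_s|\le\eps(3+2\norm\mu)$. Since
$\int z_x\,d\mu_s=az(x)+\int z_x\,d\rho$, it follows that
\[
  \Bigl|at-\int f\,d\mu_s\Bigr|\le\norm\rho+3\eps(1+\norm\mu).
\]
Let $\eps\to0$ and take the supremum over $t$ and $f$.

(ii) $\Rightarrow$ (iii). The functions $h\in C(G)$ with \eqref{correction} form
an open convex set $W$. It contains the open ball of radius $\eps/2$ around each
point of the non-empty set
\[
  W_0=\{h\in C(G):\norm h_1\le\eps/2,\ \norm{f+h}_\infty\le1,\ f(e)+h(e)=t\}.
\]
Suppose that $W\cap C_\La=\emptyset$. The Hahn--Banach theorem gives
$\mu\in M_{\La^\circ}$ of norm one with $\Re\int h\,d\mu<0$ on $W$, and hence
$\Re\int h\,d\mu\le-\eps/2$ on $W_0$.

Put $\delta=\eps/12$. Since $\rho(\{e\})=0$, there is $u\in B_{C(G)}$ with
$u(e)=t$ and $\Re\int u\,d\rho>\norm\rho-\delta$. Choose a compact $m$-null set
$K\ni e$ with $|\mu_s|(G\setminus K)<\delta$, and a continuous $p:G\to[0,1]$
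with $p=1$ on $K$ and $\int p(1+|k|)\,dm<\delta$. Let $h=(u-f)p$. Then
$f+h=(1-p)f+pu$, so $h\in W_0$. But by (ii),
\[
  \Re\int h\,d\mu\ge\Re\int(u-f)\,d\mu_s-4\delta
  \ge\norm\rho-|a|-\norm{\mu_s|_{C_\Th}}-5\delta>-\frac\eps2,
\]
which is a contradiction.

(iii) $\Rightarrow$ (i). Let $f,g\in S_{C_\Th}$, $\lambda\in M(G)$, and
$0<\eps<1/2$. After translating these data we may assume that $t=g(e)$ has
modulus one. Let $U$ be an open neighborhood of $e$ with
$\norm{f_{x^{-1}}-f}_\infty<\eps$ and $|g(x)-t|<\eps$ for $x\in U$. Choose
$h\in C_\La$ with \eqref{correction} and $\norm h_1\norm\lambda<\eps\,m(U)$. By
Fubini's theorem,
\[
  \int_U\Bigl|\int h_{x^{-1}}\,d\lambda\Bigr|\,dm(x)
  \le\norm h_1\norm\lambda<\eps\,m(U),
\]
so $|\int h_{x^{-1}}\,d\lambda|<\eps$ for some $x\in U$. The function
$z_0=f+h_{x^{-1}}$ is within $\eps$ of $(f+h)_{x^{-1}}$. Thus
$\norm{z_0}_\infty<1+2\eps$ and $|z_0(x)-t|<2\eps$. For
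$z=z_0/\norm{z_0}_\infty$ we obtain $\norm{z-z_0}_\infty<2\eps$ and
\[
  d(z-f,C_\La)\le2\eps,\quad
  \Bigl|\int(z-f)\,d\lambda\Bigr|\le\eps(1+2\norm\lambda),\quad
  \norm{g+z}_\infty\ge2-5\eps.\qedhere
\]
\end{proof}
\end{theo}

If $\mu$ annihilates $C_\La$, then $\mu_s=-\mu_a$ on $C_\La$. The two extreme
choices of $\Th$ therefore give the following result. For abelian groups, part
(b) is the main theorem of \cite{Lue}.

\begin{cor}\label{CorC}
Let $\La\ne\{0\}$.
\begin{enumerate}[\upshape(a)]
\item $C_\La$ has the Daugavet property if and only if
\[
  2|\mu(\{e\})|+\norm{\mu_a|_{C_\La}}\le\norm{\mu_s}
  \qquad(\mu\in M_{\La^\circ}).
\]
\item $C_\La$ is rich in $C(G)$ if and only if no measure in $M_{\La^\circ}$ has
an atom.
\end{enumerate}
\end{cor}

The constant $2$ in (a) is attained for $G=\T$, $\La=2\Z$, and
$\mu=\delta_1-\delta_{-1}$. The second summand cannot be omitted. Indeed, let
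$\La$ consist of $0$ and the odd integers. Every $\mu\in M_{\La^\circ}$ has
equal masses at $1$ and $-1$, so that $2|\mu(\{1\})|\le\norm{\mu_s}$. Yet
$\delta_1+\delta_{-1}-2m$ violates (a).

\section{Rich subspaces of spaces of integrable functions}

The relevance of convergence in measure to richness was discovered in
\cite{KKW}. We combine it with weak* convergence in $M(G)$. Put
$\tau(z)=\int\min(|z|,1)\,dm$. This functional is subadditive and translation
invariant, and $\tau(z_\alpha)\to0$ means that $z_\alpha\to0$ in measure.

\begin{definition}
For a bounded net $(z_\alpha)$ in $L^1(G)$ and $f\in L^1(G)$ we write
$z_\alpha\cond f$ if $z_\alpha\to f$ weak* in $M(G)$,
$\norm{z_\alpha}_1\to\norm f_1$, and $\tau(z_\alpha)\to0$. We denote by
$\mathcal R_\La$ the set of all $f\in L^1(G)$ for which there is a net with
$z_\alpha\cond f$ and $d(z_\alpha-f,L^1_\La)\to0$.
\end{definition}

The set $\mathcal R_\La$ is norm closed and stable under multiplication by
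scalars, and the net can always be taken in $f+L^1_\La$. If $z_\alpha\cond f$
and $B_\alpha=\{|z_\alpha|>1\}$, then
\begin{gather}
  m(B_\alpha)\to0\quad\text{and}\quad
  \int_{G\setminus B_\alpha}|z_\alpha|\,dm\to0,\label{O1}\\
  |z_\alpha|\to|f|\quad\text{weak*},\label{O2}\\
  \norm{\mu+z_\alpha}\to\norm\mu+\norm f_1\qquad(\mu\in M(G)).\label{O3}
\end{gather}
Here \eqref{O1} is clear. For \eqref{O2}, note that every weak* cluster point of
$(|z_\alpha|)$ dominates $|f|\,dm$ and has the same mass. Finally, \eqref{O3}
follows from
\begin{equation}\label{orth}
  \norm{g+z}_1\ge\norm g_1+\norm z_1-2\int\min(|g|,|z|)\,dm .
\end{equation}

Singular measures produce functions that are small in measure. Let $w$ run
through continuous probability densities whose supports shrink to $e$. If $\nu$
is singular, then
\begin{equation}\label{moll}
  w*\nu\to\nu\text{ weak*},\qquad\norm{w*\nu}_1\le\norm\nu,\qquad
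  \tau(w*\nu)\to0,
\end{equation}
because $\tau(w*\nu)\le m((\supp w)K)+|\nu|(G\setminus K)$ for every compact
null set $K$. The next lemma goes in the other direction.

\begin{lem}\label{Iterate}
Let $Q\subset L^1(G)$ and let $q_1,q_2,\dots$ be seminorms on $L^1(G)$. Suppose
that for every $f\in Q$ and every $n$ there is a net in $Q$ with
$z_\alpha\cond f$ and $q_n(z_\alpha-f)\to0$. Then for $f_0\in Q$ and $\eps>0$
there is a sequence $(f_n)$ in $Q$ with $\norm{f_n}_1<\norm{f_0}_1+\eps$ and
$q_n(f_n-f_{n-1})<2^{-n}$, all of whose weak* cluster points are singular.
\begin{proof}
Along with $f_n$ we choose $\varphi_n\in B_{C(G)}$ such that
$\norm{\varphi_n}_1<1/n$ and
\[
  \Re\int\varphi_jf_n\,dm>\norm{f_n}_1-\frac1j\qquad(1\le j\le n).
\]
Given $f_{n-1}$, take a net $z_\alpha\cond f_{n-1}$ as in the hypothesis. For
large $\alpha$, the function $f_n=z_\alpha$ satisfies the two inequalities in
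the statement and the displayed ones with $j<n$. By \eqref{O1}, the function
$\chi_{B_\alpha}\overline{\sgn z_\alpha}$ then has all properties required of
$\varphi_n$ except continuity, which is achieved by Lusin's theorem.

If $\nu$ is a cluster point, the weak* lower semicontinuity of the norm gives
$\Re\int\varphi_j\,d\nu\ge\norm\nu-1/j$ for all $j$. Since
$\int\varphi_j\,d\nu_a\to0$, we get $\norm{\nu_s}\ge\norm\nu$.
\end{proof}
\end{lem}

\begin{lem}\label{Far}
Let $\La\subset\Th\ne\{0\}$. Suppose that for every $f\in S_{L^1_\Th}$ there is
a net in $B_{L^1(G)}$ with $z_\alpha\to f$ weak*, $\norm{z_\alpha-f}_1\to2$, and
$d(z_\alpha-f,L^1_\La)\to0$. Then $L^1_\Th\subset\mathcal R_\La$.
\begin{proof}
By lower semicontinuity, $\norm{z_\alpha}_1\to1$ and $\norm{z_\alpha+f}_1\to2$.
For complex numbers with $|b|\le|a|$ we have
$|a+b|+|a-b|\le2(|a|^2+|b|^2)^{1/2}\le2|a|+|b|$. Hence
\[
  \int\min(|z_\alpha|,|f|)\,dm\le4-\norm{z_\alpha+f}_1-\norm{z_\alpha-f}_1\to0.
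\]
So $f\in\mathcal R_\La$ whenever $f\ne0$ almost everywhere.

It remains to see that such functions are dense in $L^1_\Th$. By compactness and
invariance there are $g_1,\dots,g_n\in\Th$ without a common zero. By Fubini's
theorem, for each $f\in L^1_\Th$ and almost every $c\in\mathbb C^n$ the function
$f+\sum c_ig_i$ is non-zero almost everywhere.
\end{proof}
\end{lem}

\begin{theo}\label{TheoremL}
For $\La\subset\Th\ne\{0\}$ the following assertions are equivalent:
\begin{enumerate}[\upshape(i)]
\item $L^1_\La$ is rich in $L^1_\Th$.
\item $L^1_\Th\subset\mathcal R_\La$.
\item For every $f\in L^1_\Th$, every finite $\varPhi\subset C(G)$, and every
$\eps>0$ there is a singular measure $\nu\in f+M_\La$ with
$\norm\nu\le\norm f_1+\eps$ and $\int\varphi\,d\nu=\int\varphi f\,dm$ for all
$\varphi\in\varPhi$.
\end{enumerate}
\begin{proof}
For finite $\varPhi\subset C(G)$ let $Y_\varPhi$ be the space of all
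$h\in L^1_\La$ that annihilate $\varPhi$.

(i) $\Rightarrow$ (ii). Each $Y_\varPhi$ is rich in $L^1_\Th$. Given
$f\in S_{L^1_\Th}$ and $\eps>0$, apply the definition with $x=-f$ and $y=f$. We
get $z_{\varPhi,\eps}\in S_{L^1_\Th}$ with
$d(z_{\varPhi,\eps}-f,Y_\varPhi)\le\eps$ and
$\norm{z_{\varPhi,\eps}-f}_1\ge2-\eps$. Lemma~\ref{Far} applies to this net.

(ii) $\Rightarrow$ (iii). Let $Q=f+Y_\varPhi$. For $g\in Q$ there is a net
$z_\alpha\cond g$ in $g+L^1_\La$. The finite-rank map
$h\mapsto(\int\varphi h\,dm)_{\varphi\in\varPhi}$ on $L^1_\La$ has a bounded
right inverse on its range, and it sends $(z_\alpha-g)$ to a null net. After a
perturbation tending to zero in norm we may therefore assume that
$z_\alpha\in Q$. Now use Lemma~\ref{Iterate} with $q_n=0$ and $f_0=f$, and let
$\nu$ be a cluster point.

(iii) $\Rightarrow$ (i). Let $f,g\in S_{L^1_\Th}$, $\psi_1\in B_{L^\infty(G)}$,
and $0<\eps<1/2$. Put $\psi_2=\overline{\sgn f}$. By \eqref{orth} there is
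$\eta>0$ such that $\tau(z)\le5\eta$ implies
$\norm{g+z}_1\ge1+\norm z_1-\eps$. Choose a continuous probability density $v$
with $\norm{f_{x^{-1}}-f}_1<\eps$ for $x\in\supp v$. The functions
$\varphi_i(y)=\int v(x)\psi_i(xy)\,dm(x)$ are continuous, and
\[
  \int\psi_i\,(v*h)\,dm=\int\varphi_ih\,dm\qquad(h\in L^1(G),\ i=1,2).
\]
Take $\nu$ from (iii) for $\varPhi=\{\varphi_1,\varphi_2\}$. By \eqref{moll}, a
suitable $u=w*\nu\in L^1_\Th$ satisfies
\[
  \norm u_1\le1+\eps,\quad\tau(u)\le\eta,\quad d(u-f,L^1_\La)<\eps,\quad
  \Bigl|\int\varphi_i(u-f)\,dm\Bigr|<\eps .
\]
Thus $|\int\psi_i\,(v*u-f)\,dm|<2\eps$ for $i=1,2$.

The function $v*u$ is an average of the translates $u_{x^{-1}}$ with
$x\in\supp v$. By Carath\'eodory's theorem in $\mathbb C^2$, some convex
combination $z_0$ of five of these translates has the same integrals against
$\psi_1$ and $\psi_2$ as $v*u$. Then $\tau(z_0)\le5\eta$ and
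$d(z_0-f,L^1_\La)<2\eps$. The choice of $\psi_2$ gives
$1-2\eps<\norm{z_0}_1\le1+\eps$. Hence $z=z_0/\norm{z_0}_1$ satisfies
\[
  d(z-f,L^1_\La)\le4\eps,\quad\Bigl|\int\psi_1(z-f)\,dm\Bigr|\le4\eps,\quad
  \norm{g+z}_1\ge2-5\eps.\qedhere
\]
\end{proof}
\end{theo}

For $G=\T$ and $\Th=\Z$, the implication (i) $\Rightarrow$ (iii) sharpens
\cite[Proposition~2.6]{KKW}, where the interpolating measure is only almost
singular.

\begin{cor}\label{CorL}
Let $\La\ne\{0\}$. Then $L^1_\La$ has the Daugavet property if and only if the
singular measures in $B_{M_\La}$ are weak* dense in $B_{M_\La}$.
\begin{proof}
Necessity follows from (iii), applied to the functions $f\in L^1_\La$ with
$\norm f_1<1$. For sufficiency, approximate $f\in S_{L^1_\La}$ by singular
measures in $B_{M_\La}$ and use \eqref{moll}. This gives $f\in\mathcal R_\La$.
\end{proof}
\end{cor}

Like the semi-Riesz condition, richness in the whole of $L^1(G)$ can be
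expressed without any norm estimate.

\begin{theo}\label{TheoremSingle}
Let $G$ be metrizable. Then $L^1_\La$ is rich in $L^1(G)$ if and only if there
is a singular probability measure $\nu$ such that
$\varphi\nu\in M_\La+L^1(G)$ for all $\varphi\in T(G)$.
\begin{proof}
Suppose that $L^1_\La$ is rich. Let $(\varphi_j)$ be a sequence that spans
$T(G)$, let $Q$ be the set of probability densities, and put
$q_n(g)=\max_{j\le n}d(\varphi_jg,L^1_\La)$. We check the hypothesis of
Lemma~\ref{Iterate}.

Fix $f\in Q$, a finite set $\varPhi\subset B_{C(G)}$, and $\delta>0$. Choose
$s=\sum_{i=1}^Nc_i\chi_{A_i}\in Q$ with $\norm{f-s}_1<\delta$, where the $A_i$
are disjoint sets of positive measure on which each $\varphi\in\varPhi$
oscillates by less than $\delta$. Proposition~\ref{Known}(d) gives functions
$g_i\ge-1$ of mean zero, supported by $A_i$, with
$m(A_i\cap\{g_i\ne-1\})\le\delta/N$ and $d(g_i,L^1_\La)\le\delta m(A_i)$. Then
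$z=s+\sum c_ig_i$ lies in $Q$ and $\tau(z)\le\delta$. Pick $x_i\in A_i$. Since
$\norm{g_i}_1\le2m(A_i)$, we have
\[
  \Bigl\lVert\varphi(z-f)-\sum_{i=1}^Nc_i\varphi(x_i)g_i\Bigr\rVert_1\le3\delta
  \qquad(\varphi\in\varPhi).
\]
So $|\int\varphi(z-f)\,dm|\le3\delta$ and $d(\varphi(z-f),L^1_\La)\le4\delta$.
Letting $\varPhi$ grow and $\delta$ decrease, we obtain the required net.

Let $(f_n)$ be the sequence from Lemma~\ref{Iterate} and let $\nu$ be a cluster
point. It is a singular probability measure. For fixed $j$, the classes of
$\varphi_jf_n$ form a Cauchy sequence in $L^1(G)/L^1_\La$. If $g$ represents
their limit, then $\varphi_j\nu-g\in M_\La$.

Conversely, let $\nu$ be as stated, and fix $f\in L^1(G)$, $\eps>0$, and
$b\in\supp\nu$. For suitable non-negative $\varphi\in T(G)$, the measure
$\sigma=\delta_{b^{-1}}*(\varphi\nu)$ is a singular probability measure as close
to $\delta_e$ in the weak* topology as we wish. So we can arrange that
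$\norm{f*\sigma-f}_1<\eps$. By assumption, $\sigma=\mu+g$ with $\mu\in M_\La$
and $g\in L^1(G)$.

Take finitely supported measures $\kappa_\beta\to f$ weak* with
$\norm{\kappa_\beta}\le\norm f_1$. The measures $\kappa_\beta*\sigma$ are
singular, have norm at most $\norm f_1$, and converge weak* to $f*\sigma$. In
\[
  \kappa_\beta*\sigma-f*\sigma=(\kappa_\beta-f)*\mu+(\kappa_\beta-f)*g
\]
the first summand lies in $M_\La$ and the second tends to zero in norm. By
\eqref{moll}, every weak* neighborhood of $f*\sigma$ thus contains a function
$z=w*\kappa_\beta*\sigma$ with $\norm z_1\le\norm f_1$, $\tau(z)<\eps$, and
$d(z-f*\sigma,L^1_\La)<\eps$. As $\eps$ was arbitrary, $f\in\mathcal R_\La$, and
Theorem~\ref{TheoremL} applies.
\end{proof}
\end{theo}

For abelian $G$ the condition says that, on each translate of
$\varGamma\setminus\La$, the transform $\hat\nu$ agrees with the Fourier
transform of some integrable function.

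The following result is in \cite{Lue} for abelian $G$ and $\Th=\varGamma$. The
proof given there shows that annihilating measures have no atoms, which is false
in the present generality.

\begin{theo}\label{TheoremLC}
If $L^1_\La$ is rich in $L^1_\Th$, then $C_\La$ is rich in $C_\Th$. In
particular, if $L^1_\La$ has the Daugavet property, then so does $C_\La$.
\begin{proof}
We verify Theorem~\ref{TheoremC}(iii). Let $f\in B_{C_\Th}$, $t\in\T$, and
$0<\delta<1$. By invariance there is $g\in S_{C_\Th}$ with $g(e)=t$. Put
$u=g-f$. Theorem~\ref{TheoremL} gives a net $z_\alpha\cond u$ in $u+L^1_\La$.
Choose a continuous probability density $v$ with $\norm{u_a-u}_\infty<\delta$
for $a\in\supp v$, and define continuous functions by
\[
  h_\alpha(x)=\int_{B_\alpha}v(a)z_\alpha(ax)\,dm(a),\qquad
  k_\alpha(x)=\int_{G\setminus B_\alpha}v(a)z_\alpha(ax)\,dm(a).
\]
Weak* convergence and \eqref{O2} show that, uniformly in $x$,
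\begin{align*}
  h_\alpha(x)+k_\alpha(x)&\to\int v(a)u(ax)\,dm(a),\\
  |h_\alpha(x)|+|k_\alpha(x)|\le\int v(a)|z_\alpha(ax)|\,dm(a)
  &\to\int v(a)|u(ax)|\,dm(a).
\end{align*}
By \eqref{O1}, we have $k_\alpha(e)\to0$ and
$\norm{h_\alpha}_1\le\norm v_\infty m(B_\alpha)\norm{z_\alpha}_1\to0$. Since
$\int_{B_\alpha}v(a)(z_\alpha-u)_a\,dm(a)$ belongs to $C_\La$, also
\[
  d(h_\alpha,C_\La)\le2\norm v_\infty m(B_\alpha)\to0,
\]
the distance being taken in the uniform norm. For large $\alpha$, the function
$h=h_\alpha$ therefore satisfies
\[
  \norm h_1<\delta,\quad d(h,C_\La)<\delta,\quad|h(e)-u(e)|\le3\delta,\quad
  |h|+|u-h|\le|u|+4\delta .
\]
The last inequality places $h(x)$ inside the ellipse with foci $0$ and $u(x)$
and major axis $|u(x)|+4\delta$. As $|u(x)|\le2$, its semi-minor axis is at most
$\sqrt{8\delta}$. So $h(x)$ is within $5\sqrt\delta$ of the segment $[0,u(x)]$.
This means that $f(x)+h(x)$ is within $5\sqrt\delta$ of $[f(x),g(x)]$, a segment
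in the closed unit disk. If $\delta$ is small enough, any element of $C_\La$
within $\delta$ of $h$ satisfies \eqref{correction}.
\end{proof}
\end{theo}

The converse fails for $\La=\mathbb N\subset\Z$, by Corollaries~\ref{CorC}
and~\ref{CorL} and the theorem of F.~and M.~Riesz.

\section{Quotients by translation-invariant subspaces}

In \cite[Section~6]{Lue}, richness of $C_\La$ or $L^1_\La$ in the whole space is
shown to be sufficient for the Daugavet property of the corresponding quotient.
We now replace it by a condition that is also necessary. Throughout this
section $\La\ne\{0\}$.

\begin{theo}\label{TheoremQ1}
$L^1(G)/L^1_{\La^\circ}$ has the Daugavet property if and only if $C_\La$ has
it.
\begin{proof}
The dual of the quotient is $L^\infty_\La$, and weak* density gives
$\norm{[k]}=\norm{k|_{C_\La}}$ for $k\in L^1(G)$.

Suppose that $C_\La$ has the Daugavet property. Let $\norm{[k]}=1$,
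$g\in S_{L^\infty_\La}$, and $0<\eps<1$. Choose $f\in B_{C_\La}$ with
$\Re\int kf\,dm>1-\eps$. Let $t\in\T$ lie in the essential range of $g$, and let
$x$ be a point all of whose neighborhoods meet $\{|g-t|<\eps\}$ in positive
measure. By Theorem~\ref{TheoremC}(iii) at $x$, there is $h\in C_\La$ with
$\norm{f+h}_\infty<1+\eps$, $|f(x)+h(x)-t|<\eps$, and $\norm h_1$ as small as we
like. Since $\norm h_\infty\le3$, we can ensure that $|\int kh\,dm|<\eps$. The
continuous function $z=f+h$ then satisfies $\Re\int kz\,dm>1-2\eps$ and
$\norm{g+z}_\infty\ge2-2\eps$. Normalizing $z$, we obtain the dual condition in
Proposition~\ref{Known}(a).

Now suppose that the quotient has the Daugavet property. Decompose
$\mu\in M_{\La^\circ}$ as in \eqref{decomp}, and choose $t\in\T$ with $at=|a|$.
Given $\eps>0$, let $U$ be a neighborhood of $e$ with
$\norm{k_{x^{-1}}-k}_1<\eps$ for $x\in U$. Take $g$ and $\eta$ from
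Lemma~\ref{Locate} with $\Th=\La$. By Proposition~\ref{Known}(a) there is
$z\in B_{L^\infty_\La}$ with
\[
  \Re\int kz\,dm>\norm{[k]}-\eps\quad\text{and}\quad\norm{g+z}_\infty>2-\eta
\]
(if $[k]=0$, take $z=g$). Both conditions are weak* open, so we may assume that
$z\in B_{C_\La}$. Then $|z(x)-t|<\eps$ for some $x\in U$, and
\[
  0=\Re\int z_x\,d\mu\ge\norm{[k]}-2\eps+|a|(1-\eps)-\norm\rho .
\]
Letting $\eps\to0$, we get the inequality of Corollary~\ref{CorC}(a).
\end{proof}
\end{theo}

\begin{theo}\label{TheoremQ2}
$C(G)/C_{\La^\circ}$ has the Daugavet property if and only if $L^1_\La$ has it.
\begin{proof}
The dual of the quotient is $M_\La$. Suppose that $L^1_\La$ has the Daugavet
property, and let $\norm{[\varphi]}=1$, $\mu\in S_{M_\La}$, and $\eps>0$. By
weak* density, some $f\in S_{L^1_\La}$ satisfies $\Re\int\varphi f\,dm>1-\eps$.
Take a net $z_\alpha\cond f$ in $L^1_\La$. By \eqref{O3}, the measure
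$z_\alpha/\norm{z_\alpha}_1$ fulfills the dual condition in
Proposition~\ref{Known}(a) for large $\alpha$.

Conversely, suppose that the quotient has the Daugavet property, and let
$f\in S_{L^1_\La}$ and $\eps>0$. By Proposition~\ref{Known}(b), every weak* open
neighborhood of $f$ contains some $\nu\in B_{M_\La}$ with $\norm{\nu-f}>2-\eps$.
This inequality defines a weak* open set, so we can take $\nu$ in
$B_{L^1_\La}$. Now apply Lemma~\ref{Far} and Theorem~\ref{TheoremL} with
$\Th=\La$.
\end{proof}
\end{theo}

\section{Examples}

The following lemma gives a convenient way of verifying \eqref{main}.

\begin{lem}\label{Piece}
Let $\La\subset\Th\ne\{0\}$. Suppose that for every $\mu\in M_{\La^\circ}$ there
is an $m$-null Borel set $N\ni e$ with $\int_Nf\,d\mu=0$ for all $f\in C_\Th$.
Then $C_\La$ is rich in $C_\Th$.
\begin{proof}
Testing with $f\in S_{C_\Th}$ such that $f(e)=1$, we get
$2|\mu(\{e\})|\le|\mu_s|(N)$. Also
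$\norm{\mu_s|_{C_\Th}}\le|\mu_s|(G\setminus N)$. Add these inequalities.
\end{proof}
\end{lem}

We begin with a non-abelian example. Let $n\ge3$ and fix $o\in S^{n-1}$. The map
$x\mapsto xo$ identifies $C(S^{n-1})$ with an invariant subspace of $C(SO(n))$.
Its closed invariant subspaces are the spaces $X_D$ spanned by the spherical
harmonics with degrees in a set $D\subset\{0,1,2,\dots\}$.

\begin{prop}
Let $D\subset E\ne\emptyset$. Then $X_D$ is rich in $X_E$ if and only if each
parity that occurs in $E$ occurs infinitely often in $D$. In particular,
$X_E$ has the Daugavet property if and only if each parity class of $E$ is empty
or infinite.
\begin{proof}
The sets $H_\pm=\{x\in SO(n):xo=\pm o\}$ are null. Let $Z_j$ be the zonal
harmonic of degree $j$ with $Z_j(o)=1$. It is classical that $|Z_j|\le1$,
$Z_j(-o)=(-1)^j$, and $Z_j\to0$ pointwise off $\{o,-o\}$.

Let $\mu$ annihilate $X_D$ and let $s=\pm1$. If $(-1)^j=s$ for infinitely many
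$j\in D$, dominated convergence gives $\mu(H_+)+s\mu(H_-)=0$. Then the
restriction of $\mu$ to $N=H_+\cup H_-$ annihilates all harmonics of this
parity. So sufficiency follows from Lemma~\ref{Piece}.

Suppose now that $(-1)^j=s$ for some $j\in E$ but for only finitely many
elements of $D$. Take $b\in H_-$. The measure $\sigma=\delta_e+s\delta_b$
annihilates the harmonics of the other parity. Hence there is a finite sum $k$
of harmonics such that $\mu=\sigma-k\,dm$ annihilates $X_D$. We have
$2|\mu(\{e\})|=\norm{\mu_s}$ and $\int Z_j\,d\mu_s=2$, so \eqref{main} fails.
\end{proof}
\end{prop}

For abelian groups, recurrence of the spectrum is sufficient. The proof uses two
classical tools, limits of characters and Riesz products (see \cite{HMP}). We
write $\T=\mathbb R/2\pi\Z$ from now on.

\begin{prop}\label{Recurrence}
Let $G$ be abelian and $\La\subset\Th\subset\varGamma$ with $\Th\ne\emptyset$.
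\begin{enumerate}[\upshape(a)]
\item If for every finite $F\subset\Th$ there are infinitely many
$\gamma\in\varGamma$ with $\gamma F\subset\La$, then $C_\La$ is rich in $C_\Th$.
\item If $G=\T$ and for every finite $F\subset\Th$ there are infinitely many
$d\in\mathbb N$ with $(F+d)\cup(F-d)\subset\La$, then $L^1_\La$ is rich in
$L^1_\Th$.
\end{enumerate}
\begin{proof}
(a) Choose a net $(\gamma_\alpha)$ of characters that eventually leaves every
finite set, such that each $\theta\in\Th$ satisfies $\gamma_\alpha\theta\in\La$
eventually. Given $\mu\in M_{\La^\circ}$, let $\psi$ be a weak* cluster point of
this net in $L^\infty(|\mu|+m+\delta_e)$. Then $|\psi|\le1$ and $\psi(e)=1$, and
$\psi=0$ $m$-almost everywhere by the Riemann--Lebesgue lemma.

In this $L^\infty$ space, multiplication by $\psi$ maps the weak* closure of
$C_\Th$ into that of $C_\La$. Iterating, we get $\int\psi^nf\,d\mu=0$ for
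$f\in C_\Th$ and $n\ge1$. The Ces\`aro means of $(\psi^n)$ converge boundedly to
the indicator function of $N=\{\psi=1\}$, so Lemma~\ref{Piece} applies.

(b) Fix a finite $F\subset\Th$ and $L\in\mathbb N$. Put $p_0=1$ and
$p_l(x)=p_{l-1}(x)(1+\cos d_lx)$. We choose $d_l$ so that the sets
$F+\spec p_{l-1}\pm d_l$ lie in $\La$, the sets $\spec p_{l-1}\pm d_l$ miss
$[-L,L]$, and
\[
  \int\sqrt{p_l}\,dm\le0.95\int\sqrt{p_{l-1}}\,dm .
\]
This is possible because $F+\spec p_{l-1}\subset\Th$ by induction, and because
the ratio of the two integrals tends to $2\sqrt2/\pi<0.95$ as $d_l\to\infty$.
The final products $p_L$ satisfy $p_L\cond1$ as $L\to\infty$. If
$\spec f\subset F$, then $fp_L\cond f$ and $fp_L-f\in L^1_\La$. Since
$\mathcal R_\La$ is closed, it contains $L^1_\Th$.
\end{proof}
\end{prop}

For instance, all four spaces in \eqref{four} have the Daugavet property if
$\La\subset\Z$ is non-empty and open in the Bohr topology. If $E\subset\Z$
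satisfies $\liminf|E\cap[-N,N]|/N=0$, as the primes and the squares do, then
counting shows that (b) applies to $\La=\Z\setminus(-E)$ and $\Th=\Z$. Hence
$C(\T)/C_E$ has the Daugavet property. In \cite{Lue} this conclusion was drawn
for Rosenthal sets.

We finally show that recurrence is far from necessary. The idea of deleting
frequencies from the factors of a Riesz product by a perturbation that is small
in $L^1$ appears in \cite{Ohr}, where it is carried out with Rudin--Shapiro
polynomials and finite-field models. We use tensor powers instead. Related
amplification arguments occur in the work of A.~Bonami and S.\,Gy.~R\'ev\'esz
\cite{BR} on polynomials with gaps.

\begin{lem}\label{Split}
Let $K\in\mathbb N$ and $\eps>0$. For all large $M\in\mathbb N$ there are a
probability density $p$ on $\T$ and finite sets
$R_1,\dots,R_K\subset M\Z\setminus\{0\}$ such that
\begin{enumerate}[\upshape(i)]
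\item $\spec p\subset M\Z$ and $\int\sqrt p\,dm<\eps$;
\item the $2K$ sets $R_i$ and $-R_i$ are pairwise disjoint;
\item $d(p-1,L^1_{R_i})<\eps$ for $i=1,\dots,K$.
\end{enumerate}
\begin{proof}
Fix $N$ with $2^{-N/2}<\eps$, and put $q=2K+1$ and $\omega=e^{2\pi\mathrm i/q}$.
Let $u(x)=\sgn\sin x$, and define $u_j\in L^2(\T)$ by
$\hat u_j(r)=\omega^{j\sgn r}\hat u(r)$. Then
\[
  u_j=\cos(2\pi j/q)\,u-\sin(2\pi j/q)\,\tilde u,
\]
where the conjugate function $\tilde u(x)=\frac2\pi\log|\tan(x/2)|$ is
unbounded. As $q$ is odd, $|u_j|$ is not constant for $1\le j<q$. Therefore
$\norm{u_j}_1<\norm{u_j}_2=1$. Choose $n$ with
$\sum_{j=1}^{q-1}\norm{u_j}_1^n<\eps/N$, and define on $\T^n$
\[
  U=u^{\otimes n},\qquad V_i=\sum_{j=0}^{q-1}\omega^{-ij}u_j^{\otimes n}
  \qquad(i=1,\dots,K).
\]
Then $\norm{V_i-U}_1<\eps/N$, and $V_i$ has its spectrum in
\[
  A_i=\{\xi\in\Z^n:\sgn\xi_1+\dots+\sgn\xi_n\equiv i\bmod q\}.
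\]
The sets $\pm A_1,\dots,\pm A_K$ are pairwise disjoint and do not contain $0$.

On $(\T^n)^N$ let $P_l=\prod_{r\le l}(1+U(x_r))$ and $P=P_N$. Since $U=\pm1$ has
mean zero, each $P_l$ is a probability density and $\int\sqrt P=2^{-N/2}$. We
have $P-1=\sum_{l=1}^NP_{l-1}U(x_l)$, so the function
$Q_i=\sum_{l=1}^NP_{l-1}V_i(x_l)$ satisfies $\norm{P-1-Q_i}_1<\eps$. Its
spectrum lies in the set $S_i$ of non-zero elements of $(\Z^n)^N$ whose last
non-zero block belongs to $A_i$. The sets $\pm S_i$ are again pairwise disjoint.
After convolution with a Fej\'er kernel of high order, we may assume that $P$
and the $Q_i$ are trigonometric polynomials on $\T^d$, $d=nN$, that $P$ is a
probability density, and that $\int\sqrt P<\eps$ and $\norm{P-1-Q_i}_1<\eps$.

Now substitute $(Mx,M^2x,\dots,M^dx)$ for the variable. For large $M$, the
homomorphism $\xi\mapsto\sum_r\xi_rM^r$ from $\Z^d$ to $M\Z$ is injective on the
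union of $\{0\}$, $\spec P$, and the sets $\pm\spec Q_i$. Moreover,
\[
  \int_\T\varPsi(Mx,\dots,M^dx)\,dm(x)\to\int_{\T^d}\varPsi\qquad(M\to\infty)
\]
for every continuous $\varPsi$, as this is true for characters. So we can take
$p(x)=P(Mx,\dots,M^dx)$ and let $R_i$ be the image of $\spec Q_i$.
\end{proof}
\end{lem}

\begin{theo}\label{TheoremGaps}
There are integers $0<n_1<n_2<\cdots$ with $n_{j+1}-n_j\to\infty$ and signs
$s_j=\pm1$ such that, for $\La=\{s_jn_j:j\in\mathbb N\}$, the space $L^1_\La$ is
rich in $L^1(\T)$.
\begin{proof}
For $k=1,2,\dots$ apply Lemma~\ref{Split} with $K=2k+1$ and $\eps=1/k$. Call the
resulting objects $M_k$, $p_k$, and $R_{k,r}$, where $|r|\le k$. Put
\[
  \La_k=\bigcup_{|r|\le k}(r+R_{k,r}),\qquad\La=\bigcup_{k\ge1}\La_k .
\]
We choose $M_k$ larger than $3k$ plus the largest modulus occurring in the
previous blocks. By (ii), the moduli of two distinct elements of $\La_k$ differ
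by at least $M_k-2k\ge k$. They are positive and exceed all previous moduli by
at least $k$. So the moduli of the elements of $\La$ are distinct, and their
gaps tend to infinity.

By (i), we have $p_k\cond1$. By (iii), the distance from $e^{\mathrm irx}(p_k-1)$
to $L^1_\La$ is less than $1/k$ for $|r|\le k$. Hence every trigonometric
polynomial $f$ satisfies $fp_k\cond f$ and $d(fp_k-f,L^1_\La)\to0$. Thus
$\mathcal R_\La=L^1(\T)$, and Theorem~\ref{TheoremL} completes the proof.
\end{proof}
\end{theo}

For this set, $\La\cap(j-\La)$ is finite for all $j$, and $\La\cap(j+\La)$ is
finite for all $j\ne0$. Nevertheless, all four spaces in \eqref{four} have the
Daugavet property, and the singular measures are weak* dense in the unit ball of
$M_\La$.

\end{document}
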